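\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\title{Tube densities in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine how much of a finite volume hyperbolic 3-manifold can be filled by an embedded tube about a closed geodesic, or by disjoint tubes of equal radius. Whatever the radius, the proportion is less than B\"or\"oczky's horoball packing constant \(0.85327\ldots\), and no smaller constant has this property. The best bound previously known for all radii, due to Przeworski, was about \(0.91\).
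\end{abstract}

\maketitle

\section{Introduction}

Many lower bounds for volumes of hyperbolic 3-manifolds are proved in two steps. One first finds an embedded cusp neighborhood or tube of definite size, and then uses a packing theorem to account for the space around it. For cusps the second step is sharp. By work of B\"or\"oczky \cite{boroczky} and Meyerhoff \cite{meyerhoff}, embedded cusp neighborhoods occupy a proportion of the volume which is at most
\[\delta_0=\frac{\sqrt3}{2V_0}=0.853276\ldots,\]
where \(V_0=1.0149416\ldots\) is the volume of the regular ideal tetrahedron. Equality holds for the figure-eight knot complement.

The corresponding problem for tubes arises in the study of closed manifolds of small volume (\cite{gmm_tubes}, \cite{acs}; see also the survey \cite{gmm_mom}). Let \(M\) be a complete hyperbolic 3-manifold of finite volume. A \emph{geodesic link} \(\Gamma\subset M\) is a non-empty finite union of disjoint simple closed geodesics. We denote by \(T_r(\Gamma)\) its open \(r\)-neighborhood, and we say that \(T_r(\Gamma)\) is \emph{embedded} if distinct geodesics in the preimage of \(\Gamma\) in \(\Hy^3\) are at least \(2r\) apart. The \emph{density} of \(T_r(\Gamma)\) is the ratio \(\vol(T_r(\Gamma))/\vol(M)\), and the problem is to find its supremum.

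In Euclidean space, Bezdek and Kuperberg \cite{bk} showed that the maximal density of a packing by congruent infinite circular cylinders is \(\pi/\sqrt{12}=0.9068\ldots\). In the hyperbolic setting the following estimates are known (\cite{mm}, \cite{przeworski_universal}; see \cite{przeworski_density} for a further bound depending on the radius).

\begin{thm}[Marshall--Martin, Przeworski]\label{thm:known}
If \(T_r(\Gamma)\) is embedded, its density is at most \((1+23e^{-r})\delta_0\), and it is at most \(0.91\).
\end{thm}

The first bound comes from approximating a very wide tube by a horoball, and the second from adapting the Euclidean proof. They leave open whether a tube can be denser than every cusp. We show that it cannot.

\begin{thmintro}\label{thm:main}
Let \(M\) be a complete hyperbolic 3-manifold of finite volume, \(\Gamma\subset M\) a geodesic link of total length \(\ell\) and \(r>0\). If \(T_r(\Gamma)\) is embedded, then
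\[\vol(T_r(\Gamma))=\pi\ell\sinh^2r<\delta_0\vol(M).\]
The constant \(\delta_0\) is optimal, already for closed \(M\) and connected \(\Gamma\).
\end{thmintro}

By Selberg's lemma, the same bound holds for every packing of \(\Hy^3\) by congruent tubes which is invariant under a lattice, with or without torsion.

Theorem \ref{thm:main} can replace Theorem \ref{thm:known} in volume estimates. As an example, we combine it with the drilling inequality of Agol and Dunfield \cite{ast}.

\begin{corintro}\label{cor:drilling}
Let \(\Gamma\) be a simple closed geodesic in a closed orientable hyperbolic 3-manifold \(M\), and let \(M_\Gamma\) be its complement, with the complete hyperbolic metric. If \(T_r(\Gamma)\) is embedded, then
\[\vol(M_\Gamma)<\coth^3(2r)\left(1+\frac{\delta_0}{\cosh 2r}\right)\vol(M).\]
In particular \(\vol(M_\Gamma)<2.954\vol(M)\) if \(r\geq\frac12\log3\).
\end{corintro}

With Przeworski's bound the last constant is \(3.02\), the value used in \cite{acs}.

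As in \cite{bk}, \cite{mm} and \cite{przeworski_universal}, we work with the Dirichlet cells of the axes. We also borrow from the simplex bounds of Rogers \cite{rogers} and B\"or\"oczky \cite{boroczky} the idea of controlling how close the edges and vertices of a cell can be. Their dissection of the cell into simplices is not available here, because the faces and the edges are curved. Instead we let all the tubes grow at the same speed and follow their intersections. The intersection of two tubes can be computed explicitly, and this is enough when \(r\) is small. When \(r\) is large, we apply the Gauss--Bonnet theorem to the intersection of three tubes. This gives a differential inequality which becomes an equality for the densest horoball packing. The numerical input consists of a few values of elementary functions, all of which are displayed.

Section \ref{sec:prereq} fixes the notation and rewrites the density bound as the positivity of an integral over the faces of the cells. In Section \ref{sec:bisectors} we describe the bisector of two geodesics. The inequality in Theorem \ref{thm:main} is proved in Section \ref{sec:small} for \(\cosh^2r\leq5/3\) and in Section \ref{sec:large} for \(\cosh^2r\geq5/3\). Optimality and Corollary \ref{cor:drilling} are in Section \ref{sec:sharp}. An estimate for an explicit integral is postponed to the Appendix.

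\section{Prerequisites}\label{sec:prereq}

Until the end of Section \ref{sec:large} we fix \(M\), \(\Gamma\) and \(r\) as in Theorem \ref{thm:main}. The geodesics in the preimage of \(\Gamma\) in \(\Hy^3\) are called \emph{axes}. Up to the action of \(\pi_1(M)\), only finitely many pairs of axes are within a given distance. Increasing \(r\) increases the density, so we assume that some pair is at distance exactly \(2r\).

An isometry preserving a pair of axes fixes the midpoint of their common perpendicular. As \(\pi_1(M)\) is discrete and torsion-free, it acts freely on unordered pairs and on unordered triples of axes. Sums over pairs or triples are always taken over the orbits.

We set \(\eps=1/\cosh^2r\), and we define the \emph{level} of a distance \(R\geq r\) to be
\[w=1-\frac{\sinh^2r}{\sinh^2R}\in[0,1).\]
The letters \(R\) and \(w\) are always related in this way. Note that
\begin{equation}\label{eq:levels}
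\tanh^2R=\frac{1-\eps}{1-\eps w},\qquad \frac1{\sinh^2R}=\frac{\eps(1-w)}{1-\eps},\qquad\frac{dw}{dR}=2(1-w)\coth R.
\end{equation}

Given axes \(l_1,l_2,\dots\), we write \(d_i\) for the distance from \(l_i\) and \(n_i=\nabla d_i\). We denote by \(u_i\) a unit vector in the direction of the translations along \(l_i\), and by \(\omega_{ij}\) the angle between \(n_i\) and \(n_j\). The function \(d_i\) is convex and its level surfaces are flat. Where \(d_i=R\), its Hessian has eigenvalue \(0\) on \(n_i\), \(\tanh R\) on \(u_i\) and \(\coth R\) on the remaining direction.

\begin{lemma}\label{lem:obtuse}
Suppose \(w<1/2\). At a point where \(d_1,d_2\leq R\) we have \(n_1\cdot n_2\leq2w-1<0\). If some point is within \(R\) of three axes, then \(w\geq1/4\).
\end{lemma}

\begin{proof}
The assumption means that \(\cosh^2R<\cosh2r\). In particular \(R<2r\), so the point lies on neither axis. Its projections to the two axes are at least \(2r\) apart, so by the law of cosines
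\[n_1\cdot n_2\leq\frac{\cosh d_1\cosh d_2-\cosh2r}{\sinh d_1\sinh d_2}\leq\frac{\cosh^2R-\cosh2r}{\sinh^2R}=2w-1.\]
The second claim follows from \(|n_1+n_2+n_3|^2\geq0\).
\end{proof}

The \emph{bisector} of \(l_1\) and \(l_2\) is the set \(B=\{d_1=d_2\}\). On \(B\) we write \(R\) for the common distance and \(\omega=\omega_{12}\). Since the axes are disjoint, \(n_1\neq n_2\) on \(B\). So \(B\) is a smooth surface. Three distinct unit vectors are affinely independent, so the points equidistant from three axes form a smooth curve. The \emph{face} of the pair is the set \(F\subset B\) of points which are not strictly closer to another axis.

In cylindrical coordinates \((R,\varphi,z)\) about \(l_1\), the volume element is \(\sinh R\cosh R\,dR\,d\varphi\,dz\). Let \(\mu\) be the measure \(|d\varphi\wedge dz|\) on \(B\). The component of \(n_1\) normal to \(B\) has length \(\sin(\omega/2)\) and the tangential one has length \(\cos(\omega/2)\). Hence
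\begin{equation}\label{eq:mu}
d\mu=\frac{\sin(\omega/2)}{\sinh R\cosh R}\,d\mathrm{Area}=\frac\eps2\tan(\omega/2)\,ds\,\frac{dw}{1-\eps w},
\end{equation}
where \(s\) is arc length on the level curves of \(w\). In particular \(l_2\) defines the same measure. We call \(\int\tan(\omega/2)\,ds\) the \emph{weighted length} of a subset of a level curve.

Finally, set
\[h(w)=\frac1{1-w}-\frac1{\delta_0},\qquad\text{where }\frac1{\delta_0}=1.1719536\ldots.\]
This function is increasing and vanishes at \(w_0=1-\delta_0=0.1467\ldots\).

\begin{lemma}\label{lem:volume}
We have \(\displaystyle\vol(M)-\frac{\vol(T_r(\Gamma))}{\delta_0}=\sinh^2r\sum_{\text{pairs}}\int_Fh(w)\,d\mu\).
\end{lemma}

\begin{proof}
Along a ray orthogonal to \(l_1\), each difference \(d_1-d_j\) is non-decreasing. So the Dirichlet cell of \(l_1\) has the form \(\{R\leq R(\varphi,z)\}\), and
\[\vol(M)=\frac12\int\sinh^2R(\varphi,z)\,d\varphi\,dz,\qquad\vol(T_r(\Gamma))=\frac12\int\sinh^2r\,d\varphi\,dz,\]
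where we integrate over the unit normal bundle of \(\Gamma\). As \(\vol(M)\) is finite, almost every ray ends on a face. Distinct faces overlap in sets of measure zero and each face belongs to two cells, which gives the formula.
\end{proof}

\section{Bisectors}\label{sec:bisectors}

Consider two axes at distance \(2\rho\geq2r\), and let \(w_\rho\) be the level of \(\rho\). For a point of their bisector \(B\), let \(D\) be the distance between its projections to the two axes, so that
\begin{equation}\label{eq:feet}
\sinh(D/2)=\sinh R\,\sin(\omega/2).
\end{equation}
We first construct polar coordinates on \(B\), centered at the midpoint of the common perpendicular, in which \(\mu\) has a monotone density.

\begin{lemma}\label{lem:polar}
There are polar coordinates \((w,\lambda)\in[w_\rho,1)\times[0,2\pi)\) on \(B\) such that:
\begin{enumerate}
\item \(\displaystyle d\mu=\frac\eps2\,\Omega(w,\lambda)\,\frac{d\lambda\,dw}{1-\eps w}\), where \(\Omega>0\), \(\Omega(w_\rho,\lambda)\) does not depend on \(\lambda\), and
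\[0\leq\frac{\partial\log\Omega}{\partial w}\leq\frac{e^{-2\rho}\,\eps}{2(1-\eps w)};\]
\item for some function \(g(\lambda)\) with values in \([0,1]\) and mean \(1/2\),
\[\frac{\sinh^4(D/2)}{\sinh^4r}\geq1+2g(\lambda)\frac{\eps w}{1-\eps w}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Use the hyperboloid model, with the form \(-x_0^2+x_1^2+x_2^2+x_3^2\). Up to isometry the axes are
\[z\mapsto\cosh z\,(\cosh\rho,0,0,\pm\sinh\rho)+\sinh z\,(0,\cos\theta,\pm\sin\theta,0)\]
for some \(\theta\in[0,\pi/4]\). Write \(C=\cos^2\theta\), \(S=\sin^2\theta\) and \(m=\coth^2\rho\). The distances \(d_\pm\) from the axes satisfy
\[\sinh^2d_\pm=(x_3\cosh\rho\mp x_0\sinh\rho)^2+(x_2\cos\theta\mp x_1\sin\theta)^2.\]
So \(B\) consists of the points \(x_0\,(1,\xi,\eta,-\xi\eta\sin2\theta/\sinh2\rho)\) of the hyperboloid. Define \(\varphi_i\) and \(z_i\) by
\[\tan\varphi_1=\frac{\xi\sin\theta}{\sinh\rho},\quad\tan\varphi_2=\frac{\eta\cos\theta}{\sinh\rho},\quad\tanh z_1=\frac{\xi\cos\theta}{\cosh\rho},\quad\tanh z_2=\frac{\eta\sin\theta}{\cosh\rho}.\]
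Substituting and using the addition formulas, we find that the projections to the axes have parameters \(z_1\pm z_2\), that the angular coordinate about the first axis is \(\varphi_1-\varphi_2\), and that
\[\sinh R=\frac{x_0\sinh\rho}{\cos\varphi_1\cos\varphi_2},\qquad\cosh R=x_0\cosh\rho\cosh z_1\cosh z_2.\]
Set \(P=\cosh^2z_1/\cos^2\varphi_1\) and \(Q=\cosh^2z_2/\cos^2\varphi_2\). Then
\[Z:=PQ=\frac{\tanh^2R}{\tanh^2\rho}=\frac{1-\eps w_\rho}{1-\eps w}.\]
As \(P\) increases with \(|\xi|\) and \(Q\) with \(|\eta|\), each of the four quadrants of \(B\) is parametrized by \(\{P,Q\geq1,\ PQ<m\}\). We have
\[\sin^2\varphi_1=\frac{mS(P-1)}{(C+mS)P},\qquad\sinh^2z_1=\frac{C(P-1)}{C+mS},\]
and the same formulas hold for \(\varphi_2,z_2\) with \(Q\) in place of \(P\) and with \(C,S\) exchanged. Differentiating,
\[d\mu=d\varphi_1\,dz_2+dz_1\,d\varphi_2=\frac{\sqrt m}{4Z}\cdot\frac{(CP+SQ)\,dP\,dQ}{\sqrt{(P-1)(CP+mS)(Q-1)(SQ+mC)}}.\]

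Let \(y=CP-SQ\), so that \(dZ\,dy=(CP+SQ)\,dP\,dQ\). The two quantities
\[(SQ+C)(P-1)=y+SZ-C\qquad\text{and}\qquad(CP+S)(Q-1)=CZ-S-y\]
are non-negative and add up to \(Z-1\). We define \(\lambda\) by setting them equal to \((Z-1)\cos^2\lambda\) and \((Z-1)\sin^2\lambda\) respectively, with \(\lambda\) in the same quadrant as \((\xi,\eta)\). For fixed \(Z\), \(y\) is strictly increasing in \(P\), so \((w,\lambda)\) are coordinates. Since \(dZ/Z=\eps\,dw/(1-\eps w)\), the measure has the form given in (1), with
\[\Omega^2=m\cdot\frac{CP+S}{CP+mS}\cdot\frac{SQ+C}{SQ+mC}.\]
Inside a quadrant,
\[\left(S+\frac1{Q-1}\right)\sin^2\lambda=\left(C+\frac1{P-1}\right)\cos^2\lambda.\]
So for fixed \(\lambda\) the functions \(P\) and \(Q\) increase together, and hence both increase with \(Z\). The derivative of \(\log\frac{CP+S}{CP+mS}\) with respect to \(\log P\) lies between \(0\) and \(\frac{\sqrt m-1}{\sqrt m+1}=e^{-2\rho}\), and similarly for the other factor. This proves (1).

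For (2), we start from
\[\cosh D=\cosh2\rho\cosh(z_1+z_2)\cosh(z_1-z_2)-\cos2\theta\sinh(z_1+z_2)\sinh(z_1-z_2),\]
which gives \(\sinh^2(D/2)=(CP+SQ)\sinh^2\rho\). With \(g=C\cos^2\lambda+S\sin^2\lambda\),
\[(CP+SQ)^2=y^2+4CSZ=1+2g(Z-1)+(Z-1)^2(\cos^2\lambda-S)^2.\]
Moreover \(\sinh^2\rho/\sinh^2r=1/(1-w_\rho)\) is at least \(Z_1:=1/(1-\eps w_\rho)\geq1\). Therefore
\[\frac{\sinh^4(D/2)}{\sinh^4r}\geq Z_1^2+2gZ_1(Z-1)\geq1+2g(Z_1Z-1),\]
and \(Z_1Z=1/(1-\eps w)\).
\end{proof}

We denote by \(\Lambda(w)\) the weighted length of the curve of level \(w\) in \(B\), with \(\Lambda(w)=0\) for \(w\leq w_\rho\). By \eqref{eq:mu}, \(\Lambda(w)=\int\Omega\,d\lambda\) for \(w>w_\rho\). So \(\Lambda\) is non-decreasing on \([0,1)\), and
\begin{equation}\label{eq:pairgrowth}
\frac{d\log\Lambda}{dw}\leq\frac{e^{-2r}\eps}{2(1-\eps w)}\qquad\text{for }w>w_\rho.
\end{equation}

Next we relate the angle \(\omega\) to the directions of the axes. At a point of \(B\), let \(e\) be a unit vector orthogonal to \(n_1\) and \(n_2\), and set
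\[v=\cos^2(\omega/2),\qquad v^0=1-\frac{\sinh^2\rho}{\sinh^2R}\leq w,\qquad\gamma=1-\frac{(e\cdot u_1)^2+(e\cdot u_2)^2}2.\]
When several axes are involved we add indices, as in \(v_{ij}\), \(v^0_{ij}\) and \(\gamma_{ij}\). If the axes were replaced by two points at distance \(2\rho\), we would have \(v=v^0\). For geodesics the difference is controlled by \(\gamma\):

\begin{lemma}\label{lem:angle}
At every point of \(B\),
\[\frac{v^0}{1+\gamma/\sinh^2R}\leq v\leq v^0\bigl(1-\eps(1-w)\gamma\bigr).\]
\end{lemma}

\begin{proof}
Write \(f=\sinh^2R\) and \(\sigma=\sinh^2\rho\). In a suitable orthonormal frame at the given point \(x\) we have \(e=(0,0,1)\), \(n_{1,2}=(\sqrt v,\pm\sqrt{1-v},0)\) and
\[u_{1,2}=\cos\chi_{1,2}\;e+\sin\chi_{1,2}\,(\mp\sqrt{1-v},\sqrt v,0)\]
for some angles \(\chi_1,\chi_2\). Put \(\chi_\pm=\chi_1\pm\chi_2\), so that \(\cos\chi_+\cos\chi_-=1-2\gamma\). In the hyperboloid model, \(l_i\) lies in the plane spanned by \(u_i\) and \(p_i=\cosh R\;x-\sinh R\;n_i\). We compute
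\begin{align*}
X&:=\langle p_1,u_2\rangle\langle u_1,p_2\rangle-\langle p_1,p_2\rangle\langle u_1,u_2\rangle=v\cos\chi_-+(1-v)\cosh2R\cos\chi_+,\\
Y&:=|\det(p_1,u_1,p_2,u_2)|=(1-v)\sinh2R\,|\sin\chi_+|.
\end{align*}
Up to sign, these numbers depend only on the two planes. In the normal form of the previous proof they are \(\cosh2\rho\cos2\theta\) and \(\sinh2\rho\sin2\theta\). Hence
\begin{equation}\label{eq:ellipse}
X^2+Y^2\coth^22\rho=\cosh^22\rho.
\end{equation}
By the Cauchy--Schwarz inequality, and since \(\rho\leq R\),
\[\cosh2\rho\geq X\cos\chi_++Y\,|\sin\chi_+|\coth2R=v(1-2\gamma)+(1-v)\cosh2R.\]
This says that \(v(f+\gamma)\geq f-\sigma\), which is the lower bound.

For the upper bound, view the left-hand side of \eqref{eq:ellipse} as a function \(\Phi(v)\), with \(R\), \(\rho\) and \(\chi_\pm\) fixed. Let
\[v_1=v^0\left(1-\frac{\gamma\tanh^2\rho}f\right).\]
Since \(\tanh^2\rho/f\geq\tanh^2r/f=\eps(1-w)\), it is enough to show that \(v\leq v_1\). The function \(\Phi\) is convex and \(\Phi(1)\leq1<\cosh^22\rho\), so this will follow from \(\Phi(v_1)\leq\cosh^22\rho\).

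Set \(k=v^0/(1+\sigma)\) and \(y=(1-v_1)f=\sigma(1+k\gamma)\). Using \(\cos^2\chi_-\leq1\) and \(\sin^2\chi_+\leq4\gamma(1-\gamma)\), we get \(\Phi(v_1)\leq(1+2y)^2-4\gamma(1-v_1)E\), where
\begin{align*}
E&=v_1\cosh2R-(1-v_1)(1-\gamma)\frac{\cosh^22R-\cosh^22\rho}{\sinh^22\rho}\\
&=k\Bigl[\Bigl(1+\sigma-\frac{\gamma\sigma}f\Bigr)(1+2f)-(1+k\gamma)(1-\gamma)(1+f+\sigma)\Bigr]\\
&=k\bigl[f(1+2\sigma)+k\sigma f\gamma+k(1+f+\sigma)\gamma^2\bigr]\;\geq\;kf(1+2\sigma).
\end{align*}
Thus
\[\Phi(v_1)-(1+2\sigma)^2\leq4k\gamma\bigl[\sigma(1+\sigma+y)-y(1+2\sigma)\bigr]=-4k\gamma(1+\sigma)(y-\sigma)\leq0.\qedhere\]
\end{proof}

\section{Tubes of small radius}\label{sec:small}

When \(r\) is small, every term of the sum in Lemma \ref{lem:volume} is non-negative. The reason is that \(D\) grows quickly on a large part of the bisector, and where \(D\) is large there is no room for a third axis.

\begin{prop}\label{prop:small}
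If \(\eps\geq3/5\), then \(\vol(T_r(\Gamma))<\delta_0\vol(M)\).
\end{prop}

\begin{proof}
Consider a pair of axes. If \(w_\rho\geq w_0\), then \(h\geq0\) on its face. We show that \(\int_Fh\,d\mu>0\) if \(w_\rho<w_0\). As some pair has \(w_\rho=0\), the result then follows from Lemma \ref{lem:volume}.

We first find a region contained in \(F\). A point of \(B\smallsetminus F\) of level \(w<1/2\) is within \(R\) of a third axis. By Lemma \ref{lem:obtuse}, \(\omega_{13}\) and \(\omega_{23}\) are at least \(\cos^{-1}(2w-1)\). The three angles add up to at most \(2\pi\), so \(\sin^2(\omega_{12}/2)\leq4w(1-w)\). By \eqref{eq:feet}, this means that \(\sinh^2(D/2)\leq4w\sinh^2r\). Lemma \ref{lem:polar}(2) and \(\eps\geq3/5\) now give
\[g(\lambda)\geq g_0(w):=\frac{(16w^2-1)(5-3w)}{6w}.\]
The function \(g_0\) is concave, with \(g_0(0.273)=0.4912\ldots\) and \(g_0'(0.273)=20.14\ldots\). Comparing it with its tangent line, we see that \(g_0(w)<g(\lambda)\) whenever
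\[0<w\leq w^*(\lambda):=0.273+\frac{g(\lambda)-1/2}{20}.\]
So \(F\) contains the region \(\{w\leq w^*(\lambda)\}\). On the rest of \(F\) we have \(h>0\), because \(w^*\geq0.248>w_0\).

We now integrate over this region. Let
\[G(w)=\int_0^w\frac{h(x)\,dx}{1-3x/5}=\frac52\log\frac{1-3w/5}{1-w}+\frac5{3\delta_0}\log(1-3w/5).\]
For fixed \(\lambda\), the function \(\Omega(w,\lambda)\frac{1-3w/5}{1-\eps w}\) is non-decreasing in \(w\). Since \(h\) is negative before \(w_0\) and positive after, freezing this function at \(w_0\) can only decrease the integral, and so can extending the range down to \(0\):
\[\int_{w_\rho}^{w^*(\lambda)}\frac{h\,\Omega\,dw}{1-\eps w}\geq\frac{1-3w_0/5}{1-\eps w_0}\;\Omega(w_0,\lambda)\,G(w^*(\lambda)).\]
By Lemma \ref{lem:polar}(1), the ratio \(\Omega(w_0,\lambda)/\Omega(w_\rho,\lambda)\) lies between \(1\) and \(\delta_0^{-1/2}<1.09\), and its denominator is constant.

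The function \(G\) is convex on \([w_0,1)\), with \(G(0.273)=0.00044\ldots\) and \(G'(0.273)=0.243\ldots\). Hence \(G(w^*)\geq0.0004+c\,(g-1/2)\) for a constant \(0<c<1/80\). The function \(g-1/2\) has mean zero and its negative part has mean at most \(1/4\). So the mean of \(\frac{\Omega(w_0,\lambda)}{\Omega(w_\rho,\lambda)}G(w^*(\lambda))\) is at least
\[0.0004-0.09\cdot\frac1{80}\cdot\frac14>0.\qedhere\]
\end{proof}

\section{Tubes of large radius}\label{sec:large}

In this section we assume \(\eps\leq3/5\). We no longer treat the faces one at a time. Instead we bound, at each level, the proportion of all the level curves which is covered by other tubes. We do this up to the level
\[W=\frac13+\frac\eps{18}\leq\frac{11}{30}.\]

We begin by defining the bound. For \(w\in(1/4,W]\) write \(t=4w-1\in(0,7/15]\), and let
\[q(t)=\frac1{\sqrt t\,\tan^{-1}\sqrt t}-\frac1t.\]
The function \(1+tq(t)=\bigl(\int_0^1\frac{dx}{1+tx^2}\bigr)^{-1}\) is a harmonic mean of positive affine functions, so it is concave. It is increasing and equals \(1\) at \(t=0\). Therefore \(q\) is positive and non-increasing. Set
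\begin{equation}\label{eq:kappa}
N=(1-\eps)\left(\frac{1+\eps(1-w)}t+q(t)+\frac{4\eps}5\right)-\frac{11\eps}{10},\qquad\kappa(w)=\frac N{2w(1-\eps w)}.
\end{equation}
Finally, let \(\beta(w)=\exp\bigl(-\int_w^W\kappa\bigr)\) for \(w\in(1/4,W]\), and \(\beta(w)=0\) for \(w\leq1/4\). The following is proved in the Appendix.

\begin{lemma}\label{lem:calculus}
If \(0<\eps\leq3/5\), then \(\kappa>0\) on \((1/4,W]\) and \(\displaystyle\int_0^W\frac{h\,(1-\beta)}{1-\eps w}\,dw>0\).
\end{lemma}

In a packing by balls or horoballs, four of the growing bodies can meet at level \(1/3\). For tubes this happens later:

\begin{lemma}\label{lem:four}
If \(w\leq W\), no point is within \(R\) of four axes.
\end{lemma}

\begin{proof}
Given four axes, take a point minimizing \(\max_id_i\). Call \(R\) the minimum, and suppose that its level satisfies \(w\leq W\). Some convex combination of the vectors \(n_i\) with \(d_i=R\) vanishes. By Lemma \ref{lem:obtuse}, any other \(n_j\) would have negative inner product with this combination. So all four distances equal \(R\).

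The six numbers \(n_i\cdot n_j\) are at most \(2w-1<-1/4\), and their sum is at least \(-2\). Hence \(\sum v_{ij}\geq2\), and \(\sum(n_i\cdot n_j)^2\leq5/16+9/16\). The quadratic form \(u\mapsto\sum_j(n_j\cdot u)^2\) therefore has trace \(4\), and the squares of its three eigenvalues add up to at most \(23/4\). An eigenvalue \(x\leq2/3\) would make this sum at least \(x^2+(4-x)^2/2\geq6\). So all the eigenvalues exceed \(2/3\).

On the other hand, \((n_j\cdot u_i)^2+(n_i\cdot u_j)^2=2\gamma_{ij}\sin^2\omega_{ij}\leq8w(1-w)\gamma_{ij}\). Evaluating the form at \(u_1,\dots,u_4\) and summing, we get \(w(1-w)\sum\gamma_{ij}>1/3\). By Lemma \ref{lem:angle},
\[2\leq\sum v_{ij}\leq6w-\eps w(1-w)\sum\gamma_{ij}<6w-\frac\eps3,\]
which contradicts \(w\leq W\).
\end{proof}

We turn to triple intersections. Fix three axes, let \(w_b\) be the level of the minimum of \(\max_id_i\), and assume \(w_b<W\). By Lemma \ref{lem:obtuse}, \(w_b\geq1/4\). For \(w\in(w_b,W]\), the set
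\[K_w=\{d_1,d_2,d_3\leq R\}\]
is a compact convex body. At a point of its boundary, the vectors \(n_i\) with \(d_i=R\) are linearly independent. Indeed, they are pairwise obtuse, so a dependence would give a vanishing convex combination, and the point would minimize \(\max_id_i\). Thus \(\partial K_w\) is a sphere made of flat pieces, which meet along smooth edges and at trivalent vertices, all depending smoothly on \(w\). We denote by \(L(w)\) the total weighted length of the edges, and we set \(L(w)=0\) for \(w\leq w_b\).

At a vertex, the three normals span a spherical triangle. Let \(\nu\) be its circumcenter, so that the products \(\nu\cdot n_i\) have a common value \(\tau>0\). The projections of the \(n_i\) to \(\nu^\perp\) are pairwise obtuse. So \(\nu\) is interior to the triangle and splits it into three isosceles triangles. We write their base angles as \(\pi/2-\psi_{ij}\), where \(\psi_{ij}\in(0,\pi/2)\), and we set
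\[\psi=\frac{\psi_{12}+\psi_{13}+\psi_{23}}3.\]
The angle of \(\partial K_w\) at the vertex, in the piece \(\{d_i=R\}\), is supplementary to the angle of the triangle at \(n_i\). It is therefore \(\psi_{ij}+\psi_{ik}\). The triangle has obtuse sides, hence obtuse angles, so \(\psi_{ij}+\psi_{ik}<\pi/2\).

\begin{lemma}\label{lem:gaussbonnet}
Let \(w\in(w_b,W]\) and \(v_*=\min v^0_{ij}\). Then:
\begin{enumerate}
\item \(\displaystyle0<L\leq\coth R\sum_{\text{vertices}}3\psi\);
\item \(\displaystyle\frac{dL}{dR}\geq\sum_{\text{vertices}}\Biggl(\sum_{i<j}\frac{1-v_{ij}}{v_{ij}}\cot\psi_{ij}-\frac{3\psi}{v_*\sinh^2R}\Biggr)\).
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that there are vertices. Each \(\sinh^2d_i\) is strictly convex away from \(l_i\), so \(\max_id_i\) has a unique minimum point. As in Lemma \ref{lem:four}, the three distances agree there. The curve \(\{d_1=d_2=d_3\}\) through this point then contains vertices of all levels slightly above \(w_b\). By compactness and the implicit function theorem, the number of vertices is constant on \((w_b,W]\). It is even, because the vertices are trivalent. So it is at least two, and \(L>0\).

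Consider an edge in \(\{d_1=d_2=R\}\), with unit tangent \(e\), and let \(k_i=\Hess d_i(e,e)\). Then
\[k:=\frac{k_1+k_2}2=\tanh R\left(1+\frac\gamma{\sinh^2R}\right).\]
The curvature vector of the edge has inner product \(-k_i\) with \(n_i\). So its geodesic curvatures in the two adjacent pieces are \((k_2-k_1\cos\omega)/\sin\omega\) and \((k_1-k_2\cos\omega)/\sin\omega\), with sum \(2k\tan(\omega/2)\). The total angle at a vertex is \(6\psi\). The Gauss--Bonnet theorem gives
\[2\int_{\text{edges}}k\tan(\omega/2)\,ds+\sum_{\text{vertices}}(2\pi-6\psi)=4\pi.\]
As there are at least two vertices,
\begin{equation}\label{eq:gb}
\int_{\text{edges}}\left(1+\frac\gamma{\sinh^2R}\right)\tan(\omega/2)\,ds\leq\coth R\sum_{\text{vertices}}3\psi,
\end{equation}
and (1) follows.

To differentiate \(L\), move the edge along the vector field \(U=(n_1+n_2)/(2v)\), which increases \(d_1\) and \(d_2\) at unit speed. Put \(k'=\tanh R+\coth R-k\). Along \(U\), the logarithmic derivative of \(ds\) is \(k/v\). The derivative of \(\cos\omega\) is
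\[\Hess d_1(U,n_2)+\Hess d_2(U,n_1)=\frac{k'\sin^2\omega}v,\]
so the logarithmic derivative of \(\tan(\omega/2)\) is \(-k'/v\). By the lower bound in Lemma \ref{lem:angle}, the logarithmic derivative of \(\tan(\omega/2)\,ds\) is
\[\frac{k-k'}v=\frac{2\gamma-1}{v\sinh R\cosh R}\geq-\frac{1+\gamma/\sinh^2R}{v_*\sinh R\cosh R}.\]
Integrating over the edges and using \eqref{eq:gb}, we obtain the negative terms in (2).

It remains to account for the endpoints. A vertex moves with velocity \(\nu/\tau\). The vector \(\nu/\tau-U\) is tangent to the edge, and it points outwards since its inner product with \(n_3\) is positive. Its length is \(|U|\tan\zeta\), where \(\zeta\) is the spherical distance from \(\nu\) to the midpoint of the side \(n_1n_2\). We have \(|U|=1/\cos(\omega_{12}/2)\) and \(\tan\zeta=\sin(\omega_{12}/2)\cot\psi_{12}\). So this endpoint contributes \(\tan^2(\omega_{12}/2)\cot\psi_{12}\) to \(dL/dR\), as claimed.
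\end{proof}

The next lemma estimates the terms appearing at a vertex.

\begin{lemma}\label{lem:vertex}
Let \(w\in(w_b,W]\), \(a=\eps(1-w)\) and \(y=w/v_*\geq1\). At every vertex of \(K_w\):
\begin{enumerate}
\item \(\psi<\pi/6\);
\item \(\displaystyle\tan^2\psi\leq\frac t{y+a}\);
\item \(\displaystyle\sum_{i<j}\frac{1-v_{ij}}{v_{ij}}\cot\psi_{ij}\geq3\,\frac{1-w}w\,(1+\eps\sin^2\psi)\cot\psi\).
\end{enumerate}
\end{lemma}

\begin{proof}
The unit tangents \(e_{ij}\) and \(e_{ik}\) to the edges at the vertex make the acute angle \(\psi_{ij}+\psi_{ik}\). So \((e_{ij}\cdot u_i)^2+(e_{ik}\cdot u_i)^2\leq1+\cos(\psi_{ij}+\psi_{ik})\). Summing over \(i\) and using the concavity of the cosine, we get
\begin{equation}\label{eq:gamma}
\gamma_{12}+\gamma_{13}+\gamma_{23}\geq3\sin^2\psi.
\end{equation}
Let \(\bar v\) be the mean of the three \(v_{ij}\). By Lemma \ref{lem:angle},
\begin{equation}\label{eq:vbar}
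\bar v\leq w(1-a\sin^2\psi).
\end{equation}
The triangle of the normals has area \(2\pi-6\psi\). Euler's formula for the area of a spherical triangle in terms of its sides reads
\begin{equation}\label{eq:euler}
\cos3\psi=-\frac{1+\sum\cos\omega_{ij}}{4\prod\cos(\omega_{ij}/2)}=\frac{1-3\bar v}{2\sqrt{v_{12}v_{13}v_{23}}}.
\end{equation}

Suppose \(\psi\geq\pi/6\). Then \eqref{eq:vbar} gives \(\bar v\leq w-\eps w(1-w)/4\). This is less than \(1/3\): it is clear if \(w\leq1/3\), and otherwise it follows from \(w(1-w)>2/9\) and \(w\leq W\). So \(\cos3\psi>0\), which is impossible as \(\pi/2\leq3\psi<3\pi/4\). This proves (1).

By (1), the numerator \(1-3\bar v\) in \eqref{eq:euler} is positive. With \(c=1/(2\sqrt{\bar v})\), the inequality of the arithmetic and geometric means gives \(\cos3\psi\geq4c^3-3c\). As \(4x^3-3x\) is increasing for \(x\geq1/2\), we get \(\cos\psi\geq c\), that is,
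\[1+\tan^2\psi\leq4\bar v.\]
In particular \(\sin^2\psi\geq\tan^2\psi/(4w)\). All the \(v^0_{ij}\) lie in \([v_*,w]\) and one equals \(v_*\), so Lemma \ref{lem:angle} and \eqref{eq:gamma} give \(3\bar v\leq2w+v_*-3av_*\sin^2\psi\). Combining the last three inequalities,
\[\left(1+\frac ay\right)\tan^2\psi\leq t-\frac{4w}3\left(1-\frac1y\right)\leq\frac ty,\]
where we used that \(t\leq4w/3\) for \(w\leq3/8\). This is (2).

For (3), the convexity of \(\log\frac{1-v}v\) on \((0,1/2]\) gives \(\prod\frac{1-v_{ij}}{v_{ij}}\geq\bigl(\frac{1-\bar v}{\bar v}\bigr)^3\). Replacing two positive angles of sum less than \(\pi/2\) by their mean does not decrease the product of their tangents, so \(\prod\cot\psi_{ij}\geq\cot^3\psi\). The sum in (3) is therefore at least \(3\frac{1-\bar v}{\bar v}\cot\psi\). Finally, by \eqref{eq:vbar},
\[\frac{1-\bar v}{\bar v}\geq\frac{1-w}w\cdot\frac{1+\eps w\sin^2\psi}{1-\eps(1-w)\sin^2\psi}\geq\frac{1-w}w\,(1+\eps\sin^2\psi).\qedhere\]
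\end{proof}

We can now compare the growth of a triple intersection with that of a pair.

\begin{lemma}\label{lem:growth}
Let \(\Lambda\) be the weighted length function of any two of the three axes. For all \(w\in[0,W]\),
\[\frac{L(w)}{L(W)}\leq\beta(w)\,\frac{\Lambda(w)}{\Lambda(W)}.\]
\end{lemma}

\begin{proof}
We may assume \(w>w_b\). At a vertex, parts (1) and (2) of Lemma \ref{lem:vertex} and the monotonicity of \(q\) give
\[\frac{1+\eps\sin^2\psi}{\psi\tan\psi}=\frac1{\tan^2\psi}+q(\tan^2\psi)+\eps\,\frac{\sin2\psi}{2\psi}\geq\frac{y+a}t+q(t)+\frac{4\eps}5.\]
By Lemma \ref{lem:gaussbonnet}(2), Lemma \ref{lem:vertex}(3) and \eqref{eq:levels},
\[\frac{dL}{dR}\geq\frac{1-w}{(1-\eps)w}\left[(1-\eps)\left(\frac{y+a}t+q(t)+\frac{4\eps}5\right)-\eps y\right]\sum_{\text{vertices}}3\psi.\]
Since \((1-\eps)/t\geq6/7>\eps\), the expression in square brackets increases with \(y\). Its value at \(y=1\) is \(N+\eps/10\), which is positive by Lemma \ref{lem:calculus}. So Lemma \ref{lem:gaussbonnet}(1) and \eqref{eq:levels} yield
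\[\frac{d\log L}{dw}\geq\frac{N+\eps/10}{2w(1-\eps w)}.\]
We have \(\tanh r\geq\sqrt{2/5}>3/5\), so \(e^{-2r}<1/4\) and \(we^{-2r}<1/10\). By \eqref{eq:pairgrowth}, the derivative of \(\log(L/\Lambda)\) is at least \(\kappa\). We conclude by integrating from \(w\) to \(W\).
\end{proof}

\begin{prop}\label{prop:large}
If \(\eps\leq3/5\), then \(\vol(T_r(\Gamma))<\delta_0\vol(M)\).
\end{prop}

\begin{proof}
Only the finitely many pairs with \(w_\rho<W\) and triples with \(w_b<W\) play a role. Let \(\Lambda_{\mathrm{tot}}\) be the sum of the functions \(\Lambda_{ij}\) over these pairs, and \(L_{\mathrm{tot}}\) the sum of the functions \(L\) over these triples. For a triple, write \(L=L_{ij}^k+L_{ik}^j+L_{jk}^i\), where \(L_{ij}^k\) is the weighted length of \(\{d_i=d_j=R,\ d_k\leq R\}\).

Apply Lemma \ref{lem:growth} to each pair in the triple, multiply by \(L_{ij}^k(W)\) and add the three inequalities. We get
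\[L(w)\leq\beta(w)\sum\frac{L_{ij}^k(W)}{\Lambda_{ij}(W)}\,\Lambda_{ij}(w).\]
By Lemma \ref{lem:four}, for a fixed pair the sets measured by the various \(L_{ij}^k(W)\) are disjoint. Hence \(\sum_kL_{ij}^k(W)\leq\Lambda_{ij}(W)\), and summing over the triples gives
\[L_{\mathrm{tot}}\leq\beta\,\Lambda_{\mathrm{tot}}\qquad\text{on }[0,W].\]

Again by Lemma \ref{lem:four}, at a level \(w\leq W\) the part of the level curves lying in the faces has weighted length \(\Lambda_{\mathrm{tot}}-L_{\mathrm{tot}}\). The function \(h\) is positive above level \(W\) and wherever \(\beta\neq0\). So by \eqref{eq:mu},
\[\sum_{\text{pairs}}\int_Fh\,d\mu\geq\frac\eps2\int_0^W\frac{h\,(1-\beta)\,\Lambda_{\mathrm{tot}}}{1-\eps w}\,dw\geq\frac\eps2\,\Lambda_{\mathrm{tot}}(w_0)\int_0^W\frac{h\,(1-\beta)}{1-\eps w}\,dw.\]
The second inequality holds because \(\beta\leq1\), \(\Lambda_{\mathrm{tot}}\) is non-decreasing and \(h\) has the sign of \(w-w_0\). Some pair has \(w_\rho=0\), so \(\Lambda_{\mathrm{tot}}(w_0)>0\). The result follows from Lemmas \ref{lem:calculus} and \ref{lem:volume}.
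\end{proof}

\section{Dehn filling and drilling}\label{sec:sharp}

The optimality of \(\delta_0\) comes from the well-known fact that tubes in long Dehn fillings approximate cusps. We include the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is given by Propositions \ref{prop:small} and \ref{prop:large}.

Let \(M_\infty\) be the figure-eight knot complement. It has volume \(2V_0\) and its maximal cusp has volume \(\sqrt3\). Choose two non-maximal horoball neighborhoods \(H\subsetneq H'\) of the cusp. By Thurston's Dehn surgery theorem \cite[Chapters 4 and 5]{thurston}, long fillings \(M_j\) are closed hyperbolic manifolds with the following description. Each is the union of \(M_\infty\smallsetminus H'\), with a metric converging smoothly to the original one, and a solid torus about a closed geodesic \(\Gamma_j\). The solid torus is the region bounded by the developed image of \(\partial H'\) in the quotient of \(\Hy^3\) by the holonomy of \(\Gamma_j\).

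The axes of these holonomies converge to the parabolic fixed point. So, for suitable \(r_j\), the distance from the axis minus \(r_j\) converges on compact sets to the signed distance from the corresponding lift of \(\partial H\). For large \(j\) the tube of radius \(r_j\) therefore lies in the solid torus, and \(T_{r_j}(\Gamma_j)\) is embedded. The volume of its complement tends to \(\vol(M_\infty\smallsetminus H)\), while \(\vol(M_j)\) tends to \(2V_0\). Thus the densities converge to \(\vol(H)/(2V_0)\), which can be made arbitrarily close to \(\delta_0\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:drilling}]
If \(\Gamma\) has length \(\ell\), the inequality of Agol and Dunfield \cite[Theorem 10.1]{ast} states that
\[\vol(M_\Gamma)\leq\coth^3(2r)\left(\vol(M)+\frac\pi2\,\ell\tanh r\tanh2r\right).\]
The last summand equals \(\vol(T_r(\Gamma))/\cosh2r\), so the first claim follows from Theorem \ref{thm:main}. The resulting factor decreases with \(r\), and at \(r=\frac12\log3\) it is \(\frac{125}{64}\bigl(1+\frac35\delta_0\bigr)=2.9530\ldots\).
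\end{proof}

\appendix
\section{An integral inequality}

Here we prove Lemma \ref{lem:calculus}. The integral in its statement vanishes for \(\eps=0\), and this is where the exact value of \(\delta_0\) enters. By concavity, the only other parameter we need to examine is \(\eps=3/5\).

For \(\eps=0\) we have \(W=1/3\), and \(\beta\) is the function
\[\beta_0(w)=\frac6\pi\tan^{-1}\sqrt{4w-1}\quad\text{on }[1/4,1/3],\qquad\beta_0=0\quad\text{on }[0,1/4].\]
It is the proportion of a circle of radius \(\sqrt w\) lying outside a concentric regular hexagon of inradius \(1/2\).

\begin{lemma}\label{lem:hexagon}
We have \(\int_0^{1/3}h\,(1-\beta_0)\,dw=0\).
\end{lemma}

\begin{proof}
By Fubini's theorem, the integral is \(6/\pi\) times
\[\int_0^{\pi/6}\int_0^{1/(4\cos^2\psi)}h\,dw\,d\psi=-\int_0^{\pi/6}\log\frac{\sin3\psi\,\sin\psi}{\sin^22\psi}\,d\psi-\frac1{4\sqrt3\,\delta_0}.\]
The Lobachevsky function \(\mathcal L(x)=-\int_0^x\log(2\sin\psi)\,d\psi\) takes the values \(0\), \(V_0/2\) and \(V_0/3\) at \(\pi/2\), \(\pi/6\) and \(\pi/3\) (see \cite[Chapter 7]{thurston}). So the first term on the right is \(\frac13\mathcal L(\pi/2)+\mathcal L(\pi/6)-\mathcal L(\pi/3)=V_0/6\). The second is \(-V_0/6\).
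\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
We use the variable \(t=4w-1\in(0,7/15]\) and write \(\kappa\,dw=k_\eps(t)\,dt\), so that
\[k_\eps(t)=\frac N{2(1+t)(1-\eps w)}.\]
By \eqref{eq:kappa}, \(N\) is a quadratic polynomial in \(\eps\) which is negative at \(\eps=1/w\). So \(k_\eps(t)\) is an affine function of \(\eps\) plus a negative multiple of \(1/(1-\eps w)\). In particular it is concave for \(\eps\in[0,3/5]\). With \(p=5\eps/3\in(0,1]\), we get
\begin{equation}\label{eq:concave}
k_\eps\geq(1-p)\,k_0+p\,k_{3/5}.
\end{equation}

We have \(k_0(t)\geq\frac1{2t(1+t)}\geq\frac1{3t}\). Since \(q(t)\geq q(1/2)=0.297\ldots>0.29\), we also have
\[t\,k_{3/5}(t)\geq\frac{0.58-0.412\,t}{(1+t)(1.7-0.3\,t)}\geq\frac13-\frac{5t}{12}.\]
Indeed, after clearing the denominator the difference of the last two expressions is
\[\frac1{75}-\frac{511}{3000}\,t+\frac{41}{60}\,t^2-\frac{t^3}8\geq0.0133-0.171\,t+0.62\,t^2,\]
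and this quadratic has negative discriminant. So \(k_\eps(t)\geq\frac1{3t}-\frac5{12}>0\), which proves the first claim.

The level \(W\) corresponds to \(t=\frac13+\frac{2p}{15}\). As \(\frac1{3t}-\frac5{12}\) is decreasing and \(\log\frac75>\frac13\),
\[\int_{1/3}^W\kappa\,dw\geq p\int_{1/3}^{7/15}\left(\frac1{3t}-\frac5{12}\right)dt=p\left(\frac13\log\frac75-\frac1{18}\right)\geq\frac p{18}.\]
For \(w\in[1/4,1/3]\) put \(x=3t\in[0,1]\). The last inequality and \eqref{eq:concave} give
\[\beta\leq\beta_0^{1-p}\left(x^{1/3}e^{\frac1{12}-\frac{5x}{36}}\right)^p\leq(1-p)\beta_0+p\beta_1,\qquad\text{where }\beta_1=x^{1/3}(1.087-0.141\,x).\]
Here we bounded the exponential by its chord, using \(e^{1/12}<1.087\) and \(e^{-1/18}<0.946\). Note that \(\beta_1\) is increasing on \([0,1]\), so \(\beta_1<1\).

Let \(j(w)=(1-\eps/4)/(1-\eps w)\). We have to show that \(\int_0^Wh\,(1-\beta)\,j\,dw>0\). The integrand is non-negative on \([1/3,W]\), so we discard this interval. By Lemma \ref{lem:hexagon},
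\[A:=\int_{1/4}^{1/3}h\,(1-\beta_0)\,dw=-\int_0^{1/4}h\,dw=\frac1{4\delta_0}-\log\frac43=0.005306\ldots.\]

On \([1/4,1/3]\) we have \(j\geq1\) and \(h\geq\frac43-\frac1{\delta_0}+\frac{4x}{27}\geq0.161+0.148\,x\). Moreover
\[\int_0^1(1-\beta_1)\,dx=0.2451\ldots,\qquad\int_0^1x\,(1-\beta_1)\,dx=0.0764\ldots.\]
Since \(dw=dx/12\), it follows that
\begin{equation}\label{eq:high}
\int_{1/4}^{1/3}h\,(1-\beta)\,j\,dw\geq(1-p)A+0.0042\,p.
\end{equation}

On \([0,1/4]\) we have \(\beta=0\), \(j=1-\eps\frac{1/4-w}{1-\eps w}\) and \(1\leq\frac1{1-\eps w}\leq\frac65\). Hence
\[\int_0^{1/4}h\,j\,dw\geq-A+\eps\left(-\int_0^{1/4}\Bigl(\frac14-w\Bigr)h\,dw-\frac15\int_{w_0}^{1/4}\Bigl(\frac14-w\Bigr)h\,dw\right).\]
The first term in the parentheses equals \(\frac1{32\delta_0}-\frac14+\frac34\log\frac43=0.002385\ldots\). The second is less than \(0.0002\) in absolute value, because \(0\leq h\leq0.162\) on \([w_0,1/4]\) and \(1/4-w_0<0.11\). So
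\begin{equation}\label{eq:low}
\int_0^{1/4}h\,j\,dw\geq-A+0.0021\,\eps=-A+0.00126\,p.
\end{equation}

Adding \eqref{eq:high} and \eqref{eq:low}, the integral is at least \((0.00546-A)\,p>0\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{acs}
I. Agol, M. Culler and P. B. Shalen, \emph{Dehn surgery, homology and hyperbolic volume}, Algebr. Geom. Topol. \textbf{6} (2006), 2297--2312.

\bibitem{ast}
I. Agol, P. A. Storm and W. P. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. \textbf{20} (2007), 1053--1077.

\bibitem{bk}
A. Bezdek and W. Kuperberg, \emph{Maximum density space packing with congruent circular cylinders of infinite length}, Mathematika \textbf{37} (1990), 74--80.

\bibitem{boroczky}
K. B\"or\"oczky, \emph{Packing of spheres in spaces of constant curvature}, Acta Math. Acad. Sci. Hungar. \textbf{32} (1978), 243--261.

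\bibitem{gmm_tubes}
D. Gabai, R. Meyerhoff and P. Milley, \emph{Volumes of tubes in hyperbolic 3-manifolds}, J. Differential Geom. \textbf{57} (2001), 23--46.

\bibitem{gmm_mom}
D. Gabai, R. Meyerhoff and P. Milley, \emph{Mom technology and hyperbolic 3-manifolds}, arXiv:0910.5043.

\bibitem{mm}
T. H. Marshall and G. J. Martin, \emph{Cylinder and horoball packing in hyperbolic space}, Ann. Acad. Sci. Fenn. Math. \textbf{30} (2005), 3--48.

\bibitem{meyerhoff}
R. Meyerhoff, \emph{Sphere-packing and volume in hyperbolic 3-space}, Comment. Math. Helv. \textbf{61} (1986), 271--278.

\bibitem{przeworski_density}
A. Przeworski, \emph{Density of tube packings in hyperbolic space}, Pacific J. Math. \textbf{214} (2004), 127--145.

\bibitem{przeworski_universal}
A. Przeworski, \emph{A universal upper bound on density of tube packings in hyperbolic space}, J. Differential Geom. \textbf{72} (2006), 113--127.

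\bibitem{rogers}
C. A. Rogers, \emph{The packing of equal spheres}, Proc. London Math. Soc. (3) \textbf{8} (1958), 609--620.

\bibitem{thurston}
W. P. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
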